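\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Boundedness of Gaussian curvature of mixed type surfaces]{A short proof of the boundedness criterion for the Gaussian curvature of mixed type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\begin{abstract}
Honda, Saji and Teramoto gave a criterion for the Gaussian curvature of a mixed type surface in a Lorentzian $3$-manifold to be bounded near a non-degenerate lightlike point. We derive it in about one page from the identity behind Gauss's Theorema Egregium. The argument also shows that the criterion as originally stated lacks an ambient Ricci term. We prove the corrected criterion in every Lorentzian $3$-manifold, and we show that the original one is valid for all surfaces exactly when the ambient manifold has constant curvature.
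\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Sigma\to M^3$ be an immersion of a connected surface into a Lorentzian $3$-manifold. It is of \emph{mixed type} if the induced metric $ds^2$ is positive definite somewhere and indefinite somewhere else. The metric then degenerates on a non-empty set $LD$ of \emph{lightlike points}, and the Gaussian curvature $K$ is defined only off $LD$. This paper concerns the question of when $K$ stays bounded as one approaches $LD$.

\subsection{Motivation}

Honda, Saji and Teramoto \cite{HST} studied this question by analogy with wave fronts. They divided non-degenerate lightlike points into two kinds. To points of the first kind they attached the lightlike singular curvature $\kappa_L$, the lightlike normal curvature $\kappa_N$ and the balancing curvature $\kappa_B$; all definitions are recalled in Section~\ref{sec:prelim}. Their main theorem\footnote{Statements and numbers from \cite{HST} refer to the arXiv version dated November 23, 2019.} \cite[Theorem B]{HST} makes two assertions. First, a non-degenerate lightlike point near which $K$ is bounded is of the first kind. Second, near a point of the first kind, boundedness of $K$ is equivalent to
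\begin{equation}\label{eq:HST}
  \kappa_L=0\quad\text{and}\quad \kappa_N=\kappa_B\qquad\text{along } LD.
\end{equation}

Their proof goes through the second fundamental form, which is singular along $LD$. It needs a formula for cross products in a degenerate plane, an auxiliary transversal vector field, and an expansion of the Gauss equation. Points of the second kind are split into two classes, one of which is handled by a separate theorem on the divergence of $\kappa_L$.

There is also an older, intrinsic line of work. For metrics in any dimension whose determinant vanishes transversally, Kossowski and Kriele \cite{KK} showed that the Ricci tensor extends smoothly across the degenerate hypersurface if and only if the null direction is transversal to it and two tensors $I\!I$ and $I\!I\!I$ on it vanish. We quote this from \cite[Theorem 1]{AFL}; see \cite{AL} for tangent null directions. This result does not involve an immersion, so it says nothing about $\kappa_N$.

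The proof given here needs none of these tools. It applies one classical identity twice, to the metric $ds^2$ and to the map $f$.

\subsection{Statement of results}

The second assertion of \cite[Theorem B]{HST} is false in the generality in which it is stated (Example~\ref{ex:counter}), so it has to be corrected before it can be proved. Let $\Ric$ be the Ricci tensor of $M^3$, and let $L$ be the normalized lightlike tangent vector along $LD$ that enters the definition of $\kappa_L$.

\begin{introtheorem}\label{thm:A}
Let $f:\Sigma\to M^3$ be a mixed type surface in an arbitrary Lorentzian $3$-manifold.
\begin{itemize}
\item[\rm(i)] $K$ tends to $+\infty$ at every lightlike point of the second kind. Hence a non-degenerate lightlike point near which $K$ is bounded is of the first kind.
\item[\rm(ii)] Let $U\subset\Sigma$ be an open set whose lightlike points are all of the first kind. The following are equivalent:
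\begin{itemize}
\item[\rm(a)] $K$ is bounded near each point of $U$;
\item[\rm(b)] $K$ extends to a smooth function on $U$;
\item[\rm(c)] $\kappa_L=0$ and $\kappa_B=0$ on $LD\cap U$;
\item[\rm(d)] $\kappa_L=0$ and $\kappa_N=\kappa_B-2\Ric(L,L)$ on $LD\cap U$.
\end{itemize}
\end{itemize}
\end{introtheorem}

If $\Ric(L,L)=0$ along $LD$, then (d) is \eqref{eq:HST}. So Theorem~\ref{thm:A} contains \cite[Theorem B]{HST} for the Lorentz--Minkowski, de Sitter and anti-de Sitter spaces and their quotients. The next result shows that there is no further ambient manifold in which the original statement is true.

\begin{introtheorem}\label{thm:B}
Let $M^3$ be a connected Lorentzian $3$-manifold which is not of constant curvature. Then $M^3$ contains two mixed type surfaces whose lightlike points are all of the first kind, such that the first has bounded $K$ and violates \eqref{eq:HST}, while the second satisfies \eqref{eq:HST} and has $K$ unbounded near each lightlike point.
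\end{introtheorem}

The proof of Theorem~\ref{thm:A} does not use the other principal result of \cite{HST}, which describes $\kappa_L$ and $\kappa_N$ near points of the second kind. That result also has a short proof, which we include.

\begin{introtheorem}[{\cite[Theorem A]{HST}}]\label{thm:C}
Let $p$ be a lightlike point of the admissible second kind. As points of the first kind approach $p$, we have $\kappa_L\to-\infty$, and either $\kappa_N\to0$ or $|\kappa_N|\to\infty$. If $p$ is not an $L_3$-point, then $\kappa_N\to-\infty$.
\end{introtheorem}

The invariants and the specially adapted coordinates used below are due to \cite{HST}. The positive term that proves Theorem~\ref{thm:A}\,(i) was used there for the non-admissible points of the second kind. Coordinates in which $\partial_v$ is null at a single point appear in Honda \cite{Honda}. In dimension two, the tensors $I\!I$ and $I\!I\!I$ reduce to constant multiples of $\kappa_L$ and $\kappa_B$, so the equivalence of (b) and (c) is a case of the theorem of Kossowski and Kriele. Formula \eqref{eq:Gauss} is due to Gauss \cite[Art.~11]{Gauss}. What this paper adds is the short argument, the Ricci term, and Theorem~\ref{thm:B}. No result of \cite{HST}, \cite{Honda} or \cite{KK} is used in the proofs.

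\subsection{Organization of this paper}

Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:Gauss} proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:ambient} and~\ref{sec:second}, neither of which is needed for Theorem~\ref{thm:A}.

\section{Mixed type surfaces and their invariants}\label{sec:prelim}

All objects are smooth. Let $\nabla$ be the Levi-Civita connection of $(M^3,\inner{\,}{\,})$. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(Y,Y)=\operatorname{tr}(X\mapsto R(X,Y)Y)$. In local coordinates we write
\[
 ds^2=E\,du^2+2F\,du\,dv+G\,dv^2,\qquad \lambda:=EG-F^2,
\]
so that $LD=\{\lambda=0\}$. We also set
\begin{equation}\label{eq:A}
 A:=\inner{\nabla_uf_u}{f_v}=F_u-\tfrac12E_v .
\end{equation}

\subsection{Non-degenerate lightlike points}

At $p\in LD$ the kernel of $ds^2$ is a line. Its non-zero elements are the \emph{null vectors}, and tangent vectors outside it are spacelike. The point $p$ is \emph{non-degenerate} if $d\lambda(p)\neq0$, in which case $LD$ is a regular curve near $p$. Such a point is of the \emph{first kind} if the null direction is transversal to $LD$, and of the \emph{second kind} otherwise.

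If $\partial_v$ is null at $p$, then $E>0$ and $F=G=0$ at $p$. Hence
\begin{equation}\label{eq:dlambda}
  d\lambda=E\,dG\qquad\text{at } p .
\end{equation}
In such coordinates, $p$ is of the first kind if and only if $G_v(p)\ne0$, and of the second kind if and only if $G_v(p)=0\neq G_u(p)$.

\subsection{Invariants of lightlike points of the first kind}

Coordinates centered at a point of the first kind are \emph{specially adapted} if
\begin{equation}\label{eq:adapted}
  E=1,\qquad F=G=0,\qquad G_v=1\qquad\text{on the $u$-axis.}
\end{equation}
They always exist. Take $LD$, parametrized by arclength, as the $u$-axis, with $\partial_v$ null along it, and then replace $v$ by $G_v(u,0)^{1/3}\,v$.

Along the axis put $\e:=f_u$ and $L:=f_v$. Let $N$ be the unique vector field along the axis with $\inner{N}{\e}=\inner NN=0$ and $\inner NL=1$. In \cite{HST}, $L$ is defined as $df(\eta)$, where $\eta$ is null along $LD$ and satisfies $\eta\inner\eta\eta=1$ there. The two definitions agree: if $\eta=\beta\,\partial_v$ on the axis, then $\eta\inner\eta\eta=\beta^3$ there. In particular, $L$ and $N$ do not depend on the coordinates.

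\begin{definition}[{\cite[Section 3]{HST}}]\label{def:inv}
On the $u$-axis of specially adapted coordinates,
\[
 \kappa_L:=\inner{\nabla_u\e}{L},\qquad
 \kappa_N:=\inner{\nabla_u\e}{N},\qquad
 \kappa_B:=F_{uv}-\frac{E_{vv}}2+\frac{E_v}{10}\bigl(G_{vv}-2F_v^2\bigr).
\]
\end{definition}

Since $\inner{\nabla_u\e}{\e}=0$ and $F_u=0$ on the axis, we have there
\begin{equation}\label{eq:basic}
 \nabla_u\e=\kappa_NL+\kappa_LN,\qquad
 \kappa_L=A=-\tfrac12E_v,\qquad
 \kappa_B=A_v\ \text{ if }\kappa_L=0 .
\end{equation}

\section{Behavior of Gaussian curvature}\label{sec:Gauss}

\subsection{The identity of Gauss}

\begin{lemma}\label{lem:Gauss}
In any coordinates,
\begin{equation}\label{eq:key}
 A_v-\tfrac12G_{uu}
 =\inner{R(f_v,f_u)f_u}{f_v}+\inner{\nabla_uf_u}{\nabla_vf_v}-\inner{\nabla_uf_v}{\nabla_uf_v}.
\end{equation}
Moreover, off $LD$,
\begin{equation}\label{eq:Gauss}
 4\lambda^2K=2\lambda\,(2A_v-G_{uu})+E\,(G_u^2-2AG_v)+FP+GQ,
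\end{equation}
where
\[
 P:=E_uG_v-2E_vG_u+2A(2F_v-G_u),\qquad Q:=E_v^2-E_u(2F_v-G_u).
\]
\end{lemma}

\begin{proof}
The left side of \eqref{eq:key} is $\partial_v\inner{\nabla_uf_u}{f_v}-\partial_u\inner{\nabla_vf_u}{f_v}$. The product rule and $\nabla_uf_v=\nabla_vf_u$ give the right side.

This computation is valid for a map into any semi-Riemannian manifold. Apply it to the identity map of $(\Sigma\setminus LD,ds^2)$, with Levi-Civita connection $D$. The curvature term is then $\lambda K$, so
\[
 \lambda K=A_v-\tfrac12G_{uu}+\inner{D_u\partial_v}{D_u\partial_v}-\inner{D_u\partial_u}{D_v\partial_v}.
\]
If tangent vectors $X,Y$ have inner products $(x_1,x_2)$, $(y_1,y_2)$ with $(\partial_u,\partial_v)$, then $\lambda\inner XY=Gx_1y_1-F(x_1y_2+x_2y_1)+Ex_2y_2$. For $D_u\partial_u$, $D_u\partial_v$ and $D_v\partial_v$, these pairs are $(\frac12E_u,A)$, $(\frac12E_v,\frac12G_u)$ and $(F_v-\frac12G_u,\frac12G_v)$. Substitution gives \eqref{eq:Gauss}.
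\end{proof}

\subsection{Boundedness of Gaussian curvature}

Let $\Phi$ denote the right side of \eqref{eq:Gauss}. It is smooth across $LD$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Let $p$ be of the second kind, and choose coordinates with $\partial_v$ null at $p$. By \eqref{eq:dlambda}, we have $\lambda=F=G=G_v=0$ and $G_u\ne0$ at $p$. Hence $\Phi(p)=EG_u^2>0$, and $K=\Phi/(4\lambda^2)$ tends to $+\infty$.

(ii) All four conditions are local, so we may assume that $U$ is a small square in specially adapted coordinates. Write $O(v^k)$ for $v^k$ times a smooth function. By \eqref{eq:adapted} and \eqref{eq:basic}, we have $\lambda=v+O(v^2)$ and $\Phi(u,0)=-2\kappa_L(u)$. Thus each of (a)--(d) implies that $\kappa_L$ vanishes identically, and we assume this from now on.

The functions $A$, $E_u$, $E_v$, $F$, $G$, $G_u$ and $G_{uu}$ now vanish on the axis, and so do $P$ and $Q$. Moreover, $A=\kappa_Bv+O(v^2)$ by \eqref{eq:basic}. Therefore
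\[
 \Phi=4\lambda A_v-2EAG_v+O(v^2)=2\kappa_Bv+O(v^2),
\]
that is,
\begin{equation}\label{eq:pole}
  K=\frac{\kappa_B(u)}{2v}+(\text{a smooth function}).
\end{equation}
This proves that (a), (b) and (c) are equivalent.

Next, evaluate \eqref{eq:key} on the axis. Its left side is $\kappa_B$, and the three terms on the right are as follows.
\begin{itemize}
\item The first is $\inner{R(\e,L)L}{\e}=\Ric(L,L)$. Indeed, the other two terms of the trace in the basis $\e,L,N$ are $\inner{R(L,L)L}{N}=0$ and $\inner{R(N,L)L}{L}=0$.
\item The second is $\kappa_N\inner{f_v}{\nabla_vf_v}=\frac12\kappa_NG_v=\frac12\kappa_N$, because $\nabla_uf_u=\kappa_NL$.
\item The third is zero. The inner products of $\nabla_uf_v$ with $\e$ and $L$ are $\frac12E_v=0$ and $\frac12G_u=0$, so $\nabla_uf_v$ is a multiple of $L$.
\end{itemize}
Hence
\begin{equation}\label{eq:relation}
  \kappa_N=2\kappa_B-2\Ric(L,L)\qquad\text{whenever }\kappa_L\equiv0 ,
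\end{equation}
which proves that (c) and (d) are equivalent.
\end{proof}

\begin{remark}
The proof works in every specially adapted chart. It does not presuppose that $\kappa_B$ is independent of the chart; in the only case that matters here, $\kappa_L\equiv0$, this follows from \eqref{eq:relation}. Also, if $U$ is a sufficiently small coordinate square, the remainder in \eqref{eq:pole} is continuous on its closure, so (a) may be read as boundedness on all of $U$.
\end{remark}

\section{The role of the ambient curvature}\label{sec:ambient}

We begin with a counterexample that can be checked from the definitions alone.

\begin{example}\label{ex:counter}
For $b\in\R$, the metric
\[
  \bar g=(1+2w+bv^2)\,du^2+v\,dv^2+2\,dv\,dw
\]
is Lorentzian near the origin of $\R^3$. The surface $f(u,v)=(u,v,0)$ has
\[
  ds^2=(1+bv^2)\,du^2+v\,dv^2 .
\]
It is of mixed type, and $(u,v)$ is specially adapted. On the axis, $L=\partial_v$ and $N=\partial_w$, so
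\[
  \kappa_L=0,\qquad \kappa_N=-\tfrac12\,\partial_w\bar g_{uu}=-1,\qquad \kappa_B=-b .
\]
For $b=0$ the surface is flat, although $\kappa_N\neq\kappa_B$. For $b=1$ it satisfies \eqref{eq:HST}, although
\[
  K=\frac{v^2-1}{2v(1+v^2)^2}
\]
is unbounded.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\Ric$ vanishes on all lightlike vectors. Then it is pointwise proportional to the metric, and in dimension three Schur's lemma gives constant curvature. Hence there is a lightlike vector $L_0$ with $\Ric(L_0,L_0)\ne0$. Choose a unit spacelike vector $\e_0$ orthogonal to $L_0$, and let $k\in\R$. For a curve $c(u)$ and vector fields $\e,L$ along it, solve the ordinary differential equations
\[
  c'=\e,\qquad \nabla_u\e=k\Ric(L,L)\,L,\qquad \nabla_uL=0,
\]
with initial values $\e_0,L_0$. One finds in turn that $\inner LL$, $\inner{\e}{L}$ and $\inner{\e}{\e}$ are constant. Define $N$ from $\e$ and $L$ as in Section~\ref{sec:prelim}, and near the origin set
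\[
  f(u,v):=\exp_{c(u)}\bigl(vL(u)+\tfrac14v^2N(u)\bigr).
\]
On the axis, $f_u=\e$, $f_v=L$ and $\nabla_vf_v=\frac12N$, so \eqref{eq:adapted} holds. Thus $f$ is a mixed type surface in specially adapted coordinates. By Definition~\ref{def:inv} and \eqref{eq:relation},
\[
 \kappa_L=0,\qquad \kappa_N=k\Ric(L,L),\qquad \kappa_B=\bigl(1+\tfrac k2\bigr)\Ric(L,L).
\]
For $k=-2$ we get $\kappa_B=0\ne\kappa_N$, and for $k=2$ we get $\kappa_N=\kappa_B\neq0$. By \eqref{eq:pole}, these two surfaces have the required properties.
\end{proof}

\begin{remark}
The Ricci term is lost in the proof of \cite[Proposition 5.5]{HST}. There $\lambda^2c_{\bar g}$ is treated as $O(v^2)$, where $c_{\bar g}$ is the ambient sectional curvature of the tangent plane. But $\lambda c_{\bar g}=\inner{R(f_u,f_v)f_v}{f_u}$ tends to $\Ric(L,L)$, so $c_{\bar g}$ generally has a pole along $LD$. Restoring the term $v\Ric(L,L)$ in that proposition gives \eqref{eq:pole}, by \eqref{eq:relation}.

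The same correction affects \cite[Corollary C]{HST}. When $\kappa_L\equiv0$, the intrinsic quantity is $\kappa_N+2\Ric(L,L)=2\kappa_B$, which equals $\kappa_N$ in constant curvature. The Gauss--Bonnet formula \cite[Corollary D]{HST} is unaffected. Its proof needs only that bounded $K$ forces points of the first kind with $\kappa_L=0$, and Theorem~\ref{thm:A} confirms this.
\end{remark}

\section{Behavior of the invariants at lightlike points of the second kind}\label{sec:second}

Let $p$ be of the second kind. Let $\gamma(t)$ be a regular parametrization of $LD$ with $\gamma(0)=p$, and let $\eta(t)$ be a null vector field along $\gamma$. Following \cite{HST}, $p$ is \emph{admissible} if it is a limit of points of the first kind. It is an \emph{$L_3$-point} if $\det(\gamma',\eta)$ has a simple zero at $t=0$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A spacelike line field near $p$ and its orthogonal complement are smooth and transversal. Their integral curves give coordinates centered at $p$ with $E>0$ and $F\equiv0$. Then $LD=\{G=0\}$, the field $\partial_v$ is null along $LD$, and $G_v(p)=0\ne G_u(p)$. So we may take $\gamma(t)=(x(t),t)$, with $x'=-G_v/G_u$. The point $p$ is an $L_3$-point exactly when $x''(0)\ne0$.

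The velocity $T=x'f_u+f_v$ of $f\circ\gamma$ satisfies $\inner TT=s^2$, where $s:=\sqrt E\,x'$. At points of the first kind, $L=G_v^{-1/3}f_v$ and $\e=\pm T/s$. Hence \eqref{eq:basic} becomes
\begin{equation}\label{eq:curv}
  \kappa_NL+\kappa_LN=s^{-2}\,\nabla_tT-s^{-3}s'\,T .
\end{equation}
From $\nabla_tT=x''f_u+(x')^2\nabla_uf_u+2x'\nabla_uf_v+\nabla_vf_v$ we obtain
\begin{equation}\label{eq:Tfv}
  \inner{\nabla_tT}{f_v}=-\tfrac12\bigl((x')^2E_v+G_v\bigr).
\end{equation}
Put $\Delta:=G_u^2+E_vG_v$, which is positive near $p$, and $h:=\inner{\nabla_tT}{\nabla_tT}-(s')^2$. Pairing \eqref{eq:curv} with $L$ gives $\kappa_L$, and pairing it with itself gives $2\kappa_L\kappa_N=h/s^4$. Thus
\[
  \kappa_L=-\frac{\Delta}{2E}\,G_v^{-4/3},\qquad
  \kappa_N=-\frac{G_u^4\,h}{E\Delta}\,G_v^{-8/3}.
\]
The first formula shows that $\kappa_L\to-\infty$; compare the formula for $\kappa_L$ in \cite[Section 2]{Honda}.

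Suppose that $p$ is not an $L_3$-point. Then $s'=0$ and $\nabla_tT=\nabla_vf_v$ at $t=0$. By \eqref{eq:Tfv}, this vector lies in $f_v^\perp=\operatorname{span}(f_u,f_v)$, and its inner product with $f_u$ is $-\frac12G_u$. Hence $h(0)=G_u^2/(4E)>0$, and $\kappa_N\to-\infty$.

If $p$ is an $L_3$-point, then $G_v\circ\gamma$ has a simple zero, so $\kappa_N=t^{-8/3}r(t)$ with $r$ smooth. This tends to $0$ if $r=O(t^3)$. Otherwise $r$ vanishes to order at most two, and $|\kappa_N|\to\infty$.
\end{proof}

\end{document}
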